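\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fin}{\hfill$\diamond$\medskip}

\title{The Hierarchy of Scales in Multidimensional Nonlinear Filtering
with Small Observation Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A nondegenerate diffusion $X$ in $\R^d$ is observed through
$dY_t=h(X_t)dt+\eps\,dV_t$, where $h:\R^d\to\R^m$ is smooth. The dimensions
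are arbitrary, and $h$ is subject to no injectivity or rank condition. Let
$\cA_k$ be the algebra obtained from the components of $h$ by $k$ rounds of
the carr\'e du champ of the signal. We prove that, given the observations,
the variables $g(X_1)$, $g\in\cA_k$, are asymptotically Gaussian, with
$$\eps^{-2^{-k}}\Var\big(g(X_1)\,|\,Y_t,\ t\le1\big)\longrightarrow
C_k(g)(X_1)\,.$$
The quadratic forms $C_k$ are given by an explicit recursion, they are
positive on every direction that first appears at level $k$, and different
levels are asymptotically independent. Directions that appear at no level
cannot be estimated at any polynomial rate. We also show that quenched large
deviations of the filter occur at the successive speeds
$\eps^{-1},\eps^{-1/2},\eps^{-1/4},\dots$

\section{Introduction and statement of results}
We study the filtering problem whose signal $X$, with values in $\R^d$, and
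observation $Y$, with values in $\R^m$, solve
\begin{equation}\label{model}
dX_t=b(X_t)dt+\sigma(X_t)dB_t\,,\qquad
dY_t=h(X_t)dt+\eps\,dV_t\,,\quad Y_0=0\,.
\end{equation}
The standard Brownian motions $B$ and $V$ have dimensions $d$ and $m$, and
$X_0,B,V$ are independent. Our assumptions are
$$
\begin{array}{ll}
(A-1)& b,\sigma,h \mbox{ are $C^\infty$ with all derivatives of polynomial
growth, and $b,\sigma$ are Lipschitz},\\
(A-2)& a(x)=\sigma\sigma^*(x) \mbox{ is invertible for every } x,\\
(A-3)& X_0 \mbox{ has moments of all orders}.
\end{array}
$$
Write $\cY_t=\sigma(Y_s,\,s\le t)$, and let $\mu^\eps$ be the conditional law
of $X_1$ given $\cY_1$.

For $d=m=1$ and $h'\ge h_0>0$, the filter $\mu^\eps$ is nearly Gaussian with
variance of order $\eps$, by Picard \cite{Pi86}, and it satisfies a quenched
large deviation principle at speed $1/\eps$, by Pardoux and Zeitouni
\cite{PZ}. The latter authors single out $m<d$ as the case that matters most
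in applications, and leave it open. They observe that the limit may then fail
to be a point mass, and that the coordinates which do converge will not all
do so at the same speed. Our aim is to determine which coordinates converge,
how fast, and with what limiting law.

The speeds come from a simple mechanism. A noiseless observation of
$h(X_\cdot)$ reveals its quadratic variation, which is a new function of the
signal. That function has a quadratic variation in turn, and so on. Set
$$\Gamma(f,g)=\nabla f\cdot a\nabla g\,,\qquad
\eps_k=\eps^{2^{-k}}\quad(\mbox{so that }\eps_{k+1}=\sqrt{\eps_k})\,.$$
Let $\cA_{-1}$ consist of the constants and $\cA_0$ of the polynomials in
$h_1,\dots,h_m$. Let $\cA_{k+1}$ be the algebra generated by $\cA_k$ and the
functions $\Gamma(f,g)$, $f,g\in\cA_k$. Each $\cA_k$ is generated by the
entries of a finite vector $z_k$: take $z_{-1}=0$, $z_0=h$ and
$z_{k+1}=(z_k,\Gamma(z_k,z_k))$. Put
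$$E_k(x)=\{\nabla g(x):g\in\cA_k\}\,,\qquad r_k(x)=\dim E_k(x)\,.$$
Call $x$ {\it regular} if, for every $k$, the exterior product of the
differentials of any $r_k(x)+1$ elements of $\cA_k$ vanishes to infinite
order at $x$. Say that $x$ is {\it of constant rank} if all the $r_k$ are
constant on some neighbourhood of $x$. Such points are regular. By Lemma
\ref{lem-geo} below, Lebesgue almost every point is regular, and if $a,h$ are
real analytic then almost every point is of constant rank.

We next define the limiting variances at a regular point $x$. Let
$r=\max_kr_k$ and $J_k=\{r_{k-1}+1,\dots,r_k\}$. An index $i\in J_k$ is said
to have level $k_i=k$. By the Gram--Schmidt procedure, choose a {\it frame}
$f_1,\dots,f_r$ with
$$f_i\in\cA_{k_i}\,,\qquad f_i(x)=0\,,\qquad
\Gamma(f_i,f_j)(x)=\delta_{ij}\,,$$
and let $A^\alpha_{ij}=\Gamma(f_\alpha,\Gamma(f_i,f_j))(x)$. Matrices $I^k$,
indexed by $J_k$, are defined recursively, starting from
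$$I^0_{\alpha\beta}=\sum_{l=1}^m
\Gamma(f_\alpha,h_l)(x)\,\Gamma(f_\beta,h_l)(x)\,.$$
Each $I^k$ is positive definite (Lemma \ref{lem-geo}). After an orthogonal
transformation of $(f_i)_{i\in J_k}$ we may thus assume that
$I^k=\diag(\kappa_i^2)$ with $\kappa_i>0$. Put $c^k_i=1/\kappa_i$ for
$i\in J_k$ and $c^k_i=0$ for $i\le r_{k-1}$, and define
\begin{equation}\label{rec}
I^{k+1}_{\alpha\beta}=\frac14\sum_{i,j:\ \max(i,j)\in J_k}
\frac{A^\alpha_{ij}A^\beta_{ij}}{c^k_i+c^k_j}\,,\qquad
\alpha,\beta\in J_{k+1}\,.
\end{equation}
Finally, for $g\in\cA_k$, let
\begin{equation}\label{Ck}
C_k(g)(x)=\sum_{i\in J_k}\frac{\Gamma(g,f_i)(x)^2}{\kappa_i}\,.
\end{equation}
Thus $C_k(g)(x)>0$ exactly when $\nabla g(x)\notin E_{k-1}(x)$. It will follow
from \eqref{locvar} that $C_k(g)$ is measurable and does not depend on the
frame. Here is the main result.

\begin{theorem}\label{th1}
Assume (A-1)--(A-3), and let $g_k\in\cA_k$, $0\le k\le n$. As $\eps\to0$, the
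conditional law given $\cY_1$ of the vector
$$\Big(\eps_k^{-1/2}\big(g_k(X_1)-\mu^\eps(g_k)\big)\Big)_{0\le k\le n}$$
converges weakly, in probability, to the product of the Gaussian laws
$N(0,C_k(g_k)(X_1))$. Moreover, for every $p<\infty$,
\begin{equation}\label{mainvar}
\eps_k^{-1}\Var\big(g_k(X_1)\,|\,\cY_1\big)\longrightarrow C_k(g_k)(X_1)
\quad\mbox{in }L^p\,.
\end{equation}
\end{theorem}

At a regular point the spaces $E_k$ stop growing before $k=d$. The next
theorem shows that the hierarchy misses nothing.

\begin{theorem}\label{th2}
Assume (A-1)--(A-3). Let $f\in C^1(\R^d)$, let $T_\eps$ be any
$\cY_1$-measurable variables, and let $\rho_\eps=\eps^\gamma$ with
$\gamma>0$. Then
$$P\big(\,|f(X_1)-T_\eps|\le\rho_\eps\,,\
\nabla f(X_1)\notin E_d(X_1)\big)\longrightarrow0\,.$$
If almost every point is of constant rank, this holds for every choice of
$\rho_\eps\downarrow0$.
\end{theorem}

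The same scales govern the quenched large deviations.

\begin{theorem}\label{th3}
Assume (A-1)--(A-3), and let $k\ge0$.\\
(i) For every compact set $F\subset\R^d$,
$$\lim_{c\downarrow0}\limsup_{\eps\to0}
P\big(z_k(X_1)\notin z_k(F)\,,\ \eps_k\log\mu^\eps(F)>-c\big)=0\,.$$
(ii) Every point of constant rank has a neighbourhood $U$ such that, for all
open $G\subset U$,
$$\lim_{M\to\infty}\limsup_{\eps\to0}
P\big(X_1\in U\,,\ z_{k-1}(X_1)\in z_{k-1}(G)\,,\
\eps_k\log\mu^\eps(G)<-M\big)=0\,.$$
\end{theorem}
Thus, if $\cA_k$ separates $X_1\in U$ from $\bar G$ while $\cA_{k-1}$ does
not separate it from $G$, then $-\log\mu^\eps(G)$ is exactly of order
$\eps^{-2^{-k}}$.

\medskip\noindent
{\bf Remarks} {\it 1. Since $\cA_k$ is a vector space and $C_k$ is quadratic,
Theorem \ref{th1} also gives the joint limit of several functions at each
level. Taking expectations in \eqref{mainvar} gives the sharp asymptotic
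lower bound for the mean square error of all filters.

\noindent
2. If $\bigcup_k\cA_k$ separates points, Theorem \ref{th3}(i) shows that
$\mu^\eps\to\delta_{X_1}$ in probability. If also $r_d(X_1)=d$, a frame is a
chart near $X_1$, and Theorem \ref{th1} describes the whole filter in that
chart. In the opposite direction, suppose that $a,h$ are analytic and $r_d<d$
everywhere. Then Theorem \ref{th2} shows that the largest $\mu^\eps$-mass of a
ball of vanishing radius tends to zero.

\noindent
3. Every level occurs, even for $m=1$. Let $h(x)=x^0$ and
$dX^k=s_k(X^{k+1})dB^k$, $0\le k\le d-1$, where $s_k>0$, the last function
$s_{d-1}$ is constant, and the other ones have nowhere vanishing derivative.
Then $r_k=k+1$ for $k<d$. Under the filter, the coordinates are
asymptotically independent Gaussians of variances $\eps^{2^{-k}}P_k(X_1)$,
where \eqref{rec} reduces to
$$P_0=s_0\,,\qquad P_{k+1}=s_{k+1}\sqrt{2P_k}\,/\,|s_k'|\,.$$}

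We close the introduction with a discussion of earlier work and of the method.
For injective $h$, the Gaussian approximation goes back to Katzur, Bobrovsky
and Schuss \cite{KBS} and to Picard \cite{Pi86,Pi91}. It corresponds to level
$0$ of Theorem \ref{th1}. Fleming and Pardoux \cite{FP} used the quadratic
variation to decide between the branches of a piecewise monotone $h$. The work
closest to ours is Picard's paper \cite{Pi93}. He constructs a finite
dimensional filter that estimates a noisily observed semimartingale together
with its quadratic variation, applies it to noninjective $h$ under a
detectability assumption, and finds two time scales. These correspond to our
levels $0$ and $1$. Situations in which the quadratic variation brings nothing
new are treated in \cite{GP,JL}, and noiseless information carried by a
quadratic variation is studied in \cite{CKX}.

In statistics, the information about a covariance matrix observed in noise was
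computed by Gloter and Jacod \cite{GJ}, Rei\ss\ \cite{Re}, and Bibinger,
Hautsch, Malec and Rei\ss\ \cite{BHMR}. The step from $I^0$ to $I^1$ in
\eqref{rec} agrees with their bound. The halving of the exponent when one
passes to a latent volatility appears in \cite{NF,Ho}. We are not aware of
earlier results on the full hierarchy, on the recursion \eqref{rec}, or on the
limiting conditional law for a general $h$.

The proof matches an upper bound with a lower bound. For the upper bound we
apply the local spectral statistics of \cite{Re,BHMR} repeatedly to their own
output. Each application turns an observation of $\cA_k$ with noise $\eps_k$
into an observation of $\cA_{k+1}$ with noise $\eps_{k+1}$. The lower bound is
of Bayesian Cram\'er--Rao type, as in \cite{BZ}, and as in \cite{Pi91} it rests
on integration by parts on Wiener space. The main new ingredient is a recursive
construction of anticipating perturbations of $(B,V)$ which move one coordinate
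of the signal, leave $Y$ exactly unchanged, and have asymptotically minimal
cost. The two bounds coincide, and equality in the Cauchy--Schwarz inequality
then forces the conditional law to be Gaussian.

Our limits hold in probability, whereas those of \cite{PZ} are almost sure.
Theorem \ref{th3} identifies speeds but not rate functions. Assumption (A-2) is
essential, since for degenerate signals the drift produces other exponents, see
\cite{MP}.

\medskip\noindent
{\bf Convention:} For random quantities, $Z=O(\rho)$ and $Z=o(\rho)$ mean that,
for every $p<\infty$, the ratio $\|Z\|_{L^p}/\rho$ is bounded, respectively
tends to $0$, as $\eps\to0$, uniformly in the time parameters. We write
$P_x,E_x$ for the model started at $X_0=x$. When $x$ is a free variable, the
constants in $O(\cdot)$ may grow polynomially in $|x|$. The filtration of
$(X_0,B,V)$ is $(\cF_t)$, and $\mathbf e_i$ is the $i$-th unit vector. For a
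vector $y$, the blocks with indices in $J_k$ and in $\{1,\dots,r_{k-1}\}$ are
$y^{[k]}$ and $y^{[<k]}$.

\section{Adapted coordinates and an integration by parts formula}
\label{sec-local}
Fix a regular point $x_0$ and a frame. Complete the frame with affine functions
$f_{r+1},\dots,f_d$ vanishing at $x_0$, so that
$\Gamma(f_i,f_j)(x_0)=\delta_{ij}$ for all $i,j\le d$. The new indices are given
level $\infty$. We use $(f_1,\dots,f_d)$ as coordinates near $x_0$, and keep the
letters $a,b,h$ for the coefficients in these coordinates. Thus
$a_{ij}=\Gamma(f_i,f_j)$, $a(0)=\Id$ and $\partial_ig(0)=\Gamma(g,f_i)(x_0)$.

Call a function {\it flat} if it vanishes to infinite order at $0$. Regularity,
applied to $df_1\wedge\dots\wedge df_{r_k}\wedge dg$, gives
\begin{equation}\label{flat}
\partial_ng\ \mbox{ is flat}\qquad\mbox{for }g\in\cA_k\,,\ n>r_k\,.
\end{equation}
Differentiating $\Gamma(f,g)=\sum a_{ij}\partial_if\partial_jg$, we deduce that
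\begin{equation}\label{tensor}
\partial_\alpha\Gamma(f,g)(0)=\sum_{i,j\le r_k}A^\alpha_{ij}\,
\partial_if(0)\,\partial_jg(0)\,,\qquad f,g\in\cA_k\,,\ \alpha\in J_{k+1}\,.
\end{equation}
Here $A^\alpha_{ij}=\partial_\alpha a_{ij}(0)$. This vanishes if
$i,j\le r_{k-1}$, because then $a_{ij}\in\cA_k$.

\begin{lemma}\label{lem-geo}
Almost every point is regular. At a regular point the matrices $I^k$ are
positive definite, and $r_k=r_{d-1}$ for $k\ge d-1$. If $a,h$ are real analytic,
almost every point is of constant rank.
\end{lemma}
{\bf Proof of Lemma \ref{lem-geo}:} A zero of finite order of a smooth function
$\phi$ lies on one of the countably many hypersurfaces
$\{\partial^\beta\phi=0,\ \nabla\partial^\beta\phi\ne0\}$. Applied to the minors
of the Jacobian matrices of the $z_k$, this gives the first claim.

Let $v$ be in the kernel of $I^{k+1}$, and put
$\partial_v=\sum v_\alpha\partial_\alpha$. By \eqref{rec},
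$\sum_\alpha v_\alpha A^\alpha_{ij}=0$ for all $i,j\le r_k$. By \eqref{flat} and
\eqref{tensor}, $\partial_vg(0)=0$ for all generators $g$ of $\cA_{k+1}$, and
hence for $g=f_\alpha$, $\alpha\in J_{k+1}$. So $v=0$. The same reasoning
applies to $I^0$. If $J_k$ is empty then $I^{k+1}=0$, so $J_{k+1}$ is empty too.
The ranks are therefore constant from $k=d-1$ on.

In the analytic case each $r_k$ takes its maximal value off a closed null set.
By the above, the maxima for $k\ge d-1$ all agree. Since $r_k\ge r_{d-1}$ for
these $k$, all ranks are constant on the open set where $r_0,\dots,r_{d-1}$ are
maximal.
\fin

The law of the signal depends on $\sigma$ only through $a$. In the chart we may
thus take for $\sigma$ the lower triangular Cholesky factor of $a$, so that
$\sigma(0)=\Id$. Its first $r_k$ rows are smooth functions of the $a_{ij}$ with
$i,j\le r_k$, and these belong to $\cA_{k+1}$. Hence
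\begin{equation}\label{struct}
\partial_nh\ \mbox{ is flat for }n>r_0\,,\qquad
\partial_n\sigma_{il}\ \mbox{ is flat for }i\le r_k\,,\ n>r_{k+1}\,.
\end{equation}
At a point of constant rank, these derivatives vanish identically near $0$.

Fix a smooth $\chi:\R\to[-2,2]$ with bounded derivatives, such that $|\chi'|\le1$
and $\chi(s)=s$ for $|s|\le1$. Put
$\chi_\varrho(x)=(\varrho\chi(x_i/\varrho))_{i\le d}$. Given a horizon
$\tau=\tau_\eps\to0$, let $\varrho=\tau^{1/3}$. The {\it local model} is
\eqref{model} on $[0,\tau]$, with $X_0=0$, no drift, and coefficients
$\sigma\circ\chi_\varrho$, $h\circ\chi_\varrho$, which we again call $\sigma,h$.
It has the following properties.
\begin{itemize}
\item[(L1)] The total variation distance between the law of $(X,Y)$ in the local
model and the $P_{x_0}$-law of $((f_i(X))_{i\le d},Y)$ on $[0,\tau]$ tends to
$0$. Indeed, the cube $(-\varrho,\varrho)^d$ is left with vanishing probability,
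and by Girsanov's theorem the removal of a bounded drift costs $O(\sqrt\tau)$.
\item[(L2)] The functions $\sigma,\sigma^{-1},\nabla\sigma,\nabla h$ are bounded
uniformly in $\eps$, and their values at $X_t$ differ by $o(1)$ from their
values at $0$.
\item[(L3)] For every $N$, the derivatives in \eqref{struct} are bounded by
$C_N\tau^N$ on all of $\R^d$. At a point of constant rank they are zero for
small $\eps$.
\end{itemize}

For the rest of this section we work in the local model. Extend $W=(B,V)$ to a
two-sided Brownian motion, with filtration $(\cF_t)$. Let $\sigma_l$ be the
$l$-th column of $\sigma$, with $\sigma_l=0$ for $d<l\le d+m$. We write $D$ for
the Malliavin derivative with respect to $W$, $D^*$ for its adjoint, and
$D_uZ=\int D_sZ\cdot u_s\,ds$. We use the following facts from
\cite[Sections 1.2, 1.3, 2.2]{Nu}. The operator $D^*$ is closed and extends the
It\^o integral. One has $D^*(Zu)=ZD^*u-D_uZ$ when all terms are square
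integrable. By the Clark--Ocone formula,
\begin{equation}\label{CO}
|\Cov(Z,Z')|\le\int\|D_sZ\|_{L^2}\|D_sZ'\|_{L^2}\,ds\,.
\end{equation}

Let $u=(u^B_s,u^V_s)$ be an $\cF_t$-measurable process vanishing outside
$[0,t]$. It need not be adapted. We call $u$ {\it invisible at time $t$} if it
belongs to the domain of $D^*$, if $\int|u_s|^2ds$ and $D^*u$ have all moments,
and if
$$\nabla h(X_s)D_uX_s+\eps u^V_s=0\qquad\mbox{for almost all }s\le t\,.$$
The last condition says that $D_uY_s=0$ for $s\le t$. For such $u$, any
$\varphi\in C^1_b$ and any $\cY_t$-measurable vector $T$,
\begin{equation}\label{ibp}
E\big[\nabla_x\varphi(X_t,T)\cdot D_uX_t\big]=E\big[\varphi(X_t,T)\,D^*u\big]\,.
\end{equation}
This is the chain rule when $T$ is a $C^1_b$ function of finitely many $Y_s$.
The general case follows by almost sure approximation and dominated convergence.

The next lemma, proved in the appendix, builds new invisible processes from old
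ones.

\begin{lemma}\label{lem-glue}
Let $0\le t_0<t\le\tau$, and let $\psi$ be an adapted $\R^d$-valued process. For
$s\in[t_0,t]$ and $l\le d+m$, let $v^{s,l}$ be invisible at time $s$ and
measurable in $s$. Suppose that $\psi_s$, $\int|v^{s,l}_{s'}|^2ds'$ and
$D^*v^{s,l}$ are bounded in each $L^p$ as $s$ varies. Put
$\beta^l_s=D_{v^{s,l}}X_s$, and let $\xi$ solve
\begin{equation}\label{xi}
d\xi_s=\Big[\sigma(X_s)\psi_s+\sum_l\nabla\sigma_l(X_s)\beta^l_s\Big]ds
+\sum_l\big[\nabla\sigma_l(X_s)\xi_s+\beta^l_s\big]dW^l_s\,,\qquad\xi_{t_0}=0\,.
\end{equation}
Then
\begin{equation}\label{u}
u_s=\big(\psi_s\,,\,-\eps^{-1}\nabla h(X_s)\xi_s\big){\bf 1}_{[t_0,t]}(s)
+\sum_l\int_{t_0}^tv^{s',l}_s\,dW^l_{s'}
\end{equation}
is invisible at time $t$, one has $D_uX_t=\xi_t$, and
\begin{equation}\label{div}
D^*u=\int_{t_0}^t\psi_s\cdot dB_s
-\frac1\eps\int_{t_0}^t\nabla h(X_s)\xi_s\cdot dV_s
+\sum_l\int_{t_0}^tD^*v^{s,l}\,dW^l_s\,.
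\end{equation}
\end{lemma}

\section{Auxiliary lemmas and proofs of the theorems}
We state four lemmas, whose proofs are given in Section \ref{sec-proofs}. The
first two are the matching bounds behind Theorem \ref{th1}.

\begin{lemma}[Efficient estimators]\label{lem-est}
Let $g\in\cA_k$, let $x_0$ be regular and let $\eta>0$. There exist $v\in\cA_{k+1}$
with $v(x_0)\le C_k(g)(x_0)+\eta$, deterministic times $\ell=O(\eps_k)$, and
functionals $\hat g$ of $(Y_s)_{s\le\ell}$ such that, under $P_x$ for every $x$,
$$\hat g-g(X_\ell)=O(\eps_k^{1/2})\,,\qquad
\eps_k^{-1}E_x|\hat g-g(X_\ell)|^2=v(x)+O(\eps_k^{1/2})\,.$$
\end{lemma}

\begin{lemma}[Efficient perturbations]\label{lem-var}
Consider the local model at a regular point, with $\tau=\eps_{n+1}$ and $n\ge d$.
For each $i\le r$ there is a process $u^i$, invisible at time $\tau$, such that
$w_i=\eps_{k_i}^{-1/2}D^*u^i$ is $O(1)$, $Ew_i^2\to\kappa_i$, and
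$$D_{u^i}X^j_\tau=\sqrt{\eps_{k_i}\eps_{k_j}}\,\big(\delta_{ij}+o(1)\big)\,,
\qquad j\le r\,.$$
\end{lemma}

The other two are used for Theorem \ref{th3}.

\begin{lemma}[Exponential tests]\label{lem-test}
There is a vector $z$ generating $\cA_k$ with the following property. For all
$M,\rho>0$ there exist $c>0$ and $\cY_1$-measurable vectors $T$ such that, for
small $\eps$,
$$P\big(|X_1|\le M\,,\ |T-z(X_1)|>\rho\big)\le e^{-c/\eps_k}\,.$$
\end{lemma}

\begin{lemma}[Cost of a displacement]\label{lem-cost}
Each point of constant rank has a neighbourhood $U$, and there is a constant $C$,
with the following property. If $G\subset U$ is open, $x\in U$ and
$z_{k-1}(x)\in z_{k-1}(G)$, then with $\tau=\eps_k$, for all $M>0$,
$$\limsup_{\eps\to0}P_x\Big(P_x(X_\tau\in G\,|\,\cY_\tau)<e^{-M/\eps_k}\Big)
\le C/M\,.$$
\end{lemma}

Two observations let us pass from short horizons to the filter at time $1$. Let
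$\tau\to0$ and $\cG=\cF_{1-\tau}\vee\cY_1$. First, by the Markov property, the
law of $X_1$ given $\cG$ is the filter at time $\tau$ of the model started from
$X_{1-\tau}$, evaluated on the increments of $Y$ over $[1-\tau,1]$.

Second, by parabolic regularity $X_t$ has a density that is continuous in $(t,x)$
for $t>0$. So the law of $X_{1-\tau}$ converges to that of $X_1$ in total
variation. Together with Lusin's theorem, continuity of the paths and the moment
bounds for $X$, this gives
\begin{equation}\label{transfer}
\phi_\eps\to\phi\ \mbox{ a.e.},\quad|\phi_\eps(x)|\le C(1+|x|)^C
\quad\Longrightarrow\quad\phi_\eps(X_{1-\tau})\to\phi(X_1)\ \mbox{ in }L^1\,.
\end{equation}

\noindent
{\bf Proof of Theorem \ref{th1}:} We may assume $n\ge d$. Take $\tau=\eps_{n+1}$.

{\it Step 1: a known starting point.} Fix a regular $x_0$. For $i\le r$, set under
$P_{x_0}$
$$\Delta_i=\eps_{k_i}^{-1/2}
\big(f_i(X_\tau)-E_{x_0}[f_i(X_\tau)|\cY_\tau]\big)\,.$$
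The conditional mean minimizes the error in $L^2$, and minimizes it up to a factor
$2$ in $L^p$. Lemma \ref{lem-est}, applied on $[\tau-\ell,\tau]$ with arbitrary
$\eta$, therefore gives
\begin{equation}\label{upper}
\Delta_i=O(1)\,,\qquad\limsup E_{x_0}\Delta_i^2\le1/\kappa_i\,.
\end{equation}
Now regard $\Delta$ as the same functional of the paths in the local model. Let
$Z=Z_\eps$ be any real functionals of $Y$ with $|Z|\le1$. By \eqref{ibp} and Lemma
\ref{lem-var}, for $\varphi\in C_b^1(\R^r)$,
\begin{equation}\label{stein}
E[Z\,\partial_i\varphi(\Delta)]-E[Z\,\varphi(\Delta)w_i]\to0\,,
\end{equation}
and the same holds with $1$ in place of $Z$.

By (L1) and \eqref{upper}, the family $(\Delta,w,Z)$ is tight. Let
$(\bar\Delta,\bar w,\bar Z)$ be a limit in law along a subsequence. It satisfies
\eqref{stein} with equality, and $E\bar w_i^2=\kappa_i$,
$E\bar\Delta_i^2\le1/\kappa_i$. Letting $\varphi$ approach the $i$-th coordinate
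function, we get $E\bar\Delta_i\bar w_i=1$. Hence
$$E(\bar w_i-\kappa_i\bar\Delta_i)^2\le\kappa_i-2\kappa_i+\kappa_i=0\,.$$
So $\bar w_i=\kappa_i\bar\Delta_i$, and
$\phi(\lambda)=E[\bar Ze^{\ii\lambda\cdot\bar\Delta}]$ solves
$\partial_i\phi=-\lambda_i\phi/\kappa_i$. This proves that
$$E\Big[Z\Big(e^{\ii\lambda\cdot\Delta}-e^{-\sum\lambda_i^2/2\kappa_i}\Big)\Big]
\to0$$
in the local model, and by (L1) also under $P_{x_0}$. As $Z_\eps$ is arbitrary,
$E_{x_0}[e^{\ii\lambda\cdot\Delta}|\cY_\tau]$ converges to
$e^{-\sum\lambda_i^2/2\kappa_i}$ in $L^1$.

Write $g_k=\sum_{i\in J_k}\Gamma(g_k,f_i)(x_0)f_i+g_k'$. Then $g_k'\in\cA_k$ and
$C_k(g_k')(x_0)=0$, so by Lemma \ref{lem-est} the mean square error for $g_k'$ is
$o(\eps_k)$. Fix reals $\lambda_k$, and put
$$g^\eps=\sum_k\lambda_k\eps_k^{-1/2}g_k\,,\qquad
{\cal C}=\sum_k\lambda_k^2C_k(g_k)\,.$$
We have shown that, for every regular $x_0$,
\begin{equation}\label{locclt}
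E_{x_0}\Big|E_{x_0}\big[e^{\ii(g^\eps(X_\tau)-E_{x_0}[g^\eps(X_\tau)|\cY_\tau])}
\,\big|\,\cY_\tau\big]-e^{-{\cal C}(x_0)/2}\Big|\to0\,.
\end{equation}
The moment bounds in \eqref{upper} give in addition
\begin{equation}\label{locvar}
\eps_k^{-1}E_{x_0}\Var\big(g_k(X_\tau)|\cY_\tau\big)\to C_k(g_k)(x_0)\,.
\end{equation}

{\it Step 2: knowing $X_{1-\tau}$ does not help.} By Lemma \ref{lem-est}, the left
side of \eqref{locvar} is bounded by a polynomial in $|x_0|$. Hence
\eqref{transfer} yields
\begin{equation}\label{Gvar}
\eps_k^{-1}E\Var(g_k(X_1)|\cG)\to E\,C_k(g_k)(X_1)\,.
\end{equation}
Consider all the functions $v$ that Lemma \ref{lem-est} provides for $g_k$, as
$x_0$ and $\eta$ vary. By \eqref{locvar}, each of them is at least $C_k(g_k)$ at
every regular point, so their infimum equals $C_k(g_k)$ there. They are
continuous, so by the Lindel\"of property a sequence $v_1,v_2,\dots$ has the same
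infimum. Let $\hat g_j$ be the corresponding estimators, computed on intervals
$[1-\ell_j,1]$.

Since $v_j\in\cA_{k+1}$, Lemma \ref{lem-est} also provides $\cY_{1-\tau}$-measurable
variables $\hat v_j=v_j(X_1)+o(1)$. Fix $N$, and let $j^*$ be the first minimizer
of $\hat v_j$ over $j\le N$. For small $\eps$ we have $\ell_j\le\tau$ for all
$j\le N$, and so
$$\eps_k^{-1}E|\hat g_{j^*}-g_k(X_1)|^2
=\sum_{j\le N}E\big[{\bf 1}_{\{j^*=j\}}v_j(X_{1-\ell_j})\big]+o(1)
\to E\min_{j\le N}v_j(X_1)\,.$$
Letting $N\to\infty$, we find
$\limsup\eps_k^{-1}E\Var(g_k(X_1)|\cY_1)\le E\,C_k(g_k)(X_1)$. Comparing with
\eqref{Gvar} and using $\cY_1\subset\cG$, we conclude that
\begin{equation}\label{centre}
\eps_k^{-1}E\big|E[g_k(X_1)|\cG]-\mu^\eps(g_k)\big|^2\to0\,.
\end{equation}

{\it Step 3: conclusion.} By \eqref{locclt}, \eqref{transfer} and \eqref{centre},
$$E\big[e^{\ii(g^\eps(X_1)-\mu^\eps(g^\eps))}\,\big|\,\cG\big]
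\to e^{-{\cal C}(X_1)/2}\quad\mbox{in }L^1\,.$$
Each $v_j(X_1)$ has a consistent estimator, and $C_k(g_k)(X_1)=\inf_jv_j(X_1)$
almost surely. It follows that
$E[e^{-{\cal C}(X_1)/2}|\cY_1]\to e^{-{\cal C}(X_1)/2}$ in $L^1$. We may thus
replace $\cG$ by $\cY_1$ in the last display, which is the asserted weak
convergence. Finally, $\eps_k^{-1/2}(g_k(X_1)-\mu^\eps(g_k))=O(1)$ by Lemma
\ref{lem-est}, and \eqref{mainvar} follows by uniform integrability.
\fin

\noindent
{\bf Proof of Theorem \ref{th2}:} Take $\tau=\rho_\eps$. Let $x_0$ be regular (of
constant rank, for the second assertion), with $\nabla f(x_0)\notin E_d(x_0)$. In
the chart, $\partial_nf(0)\ne0$ for some $n>r$. We work in the local model, and
modify $f$ away from $0$ so that $f\in C^1_b$.

Apply Lemma \ref{lem-glue} on $[0,\tau]$ with $\psi=\mathbf e_n/\tau$ and
$v^{s,l}=0$. By (L2), $\xi_s=O(1)$ and $\xi_\tau=\mathbf e_n+o(1)$. Since $\sigma$
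is lower triangular, $\psi$ does not enter the equations for the first $r$
coordinates of $\xi$. By (L3) and Gronwall's lemma these coordinates are $O(\eps)$,
and hence so is $\nabla h(X_s)\xi_s$. Therefore $D^*u=O(\tau^{-1/2})$.

Now \eqref{ibp}, with $\varphi(x,T)=\rho_\eps\arctan((f(x)-T)/\rho_\eps)$, gives
$$|\partial_nf(0)|\ E\Big[\big(1+|f(X_\tau)-T|^2/\rho_\eps^2\big)^{-1}\Big]
\le C\rho_\eps\tau^{-1/2}+o(1)\,,$$
uniformly over $\cY_\tau$-measurable $T$. By (L1),
$\sup_TP_{x_0}(|f(X_\tau)-T|\le\rho_\eps)\to0$. It remains to condition on
$\cF_{1-\tau}$ and use \eqref{transfer}.
\fin

\noindent
{\bf Proof of Theorem \ref{th3}:} The events in the statement do not depend on the
choice of generators. For (i), take $z,T,c$ from Lemma \ref{lem-test}, with $M$ so
large that $F$ lies in the ball of radius $M$. The event
${\cal T}=\{\mathrm{dist}(T,z(F))>\rho\}$ belongs to $\cY_1$, so
$E[\mu^\eps(F){\bf 1}_{\cal T}]\le e^{-c/\eps_k}$. By Markov's inequality,
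$P({\cal T},\,\mu^\eps(F)>e^{-c/2\eps_k})\to0$. Up to an event of vanishing
probability, ${\cal T}$ contains
$\{|X_1|\le M,\ \mathrm{dist}(z(X_1),z(F))>2\rho\}$. Letting $M\to\infty$ and
$\rho\to0$ proves (i).

For (ii), let $\tau=\eps_k$. Lemma \ref{lem-cost} and \eqref{transfer} show that
$$\limsup_{\eps\to0}P\big(X_1\in U,\ z_{k-1}(X_1)\in z_{k-1}(G),\
P(X_1\in G|\cG)<e^{-M/\eps_k}\big)\le C/M\,.$$
By Markov's inequality conditionally on $\cY_1$,
$$P\big(\mu^\eps(G)<e^{-2M/\eps_k},\ P(X_1\in G|\cG)\ge e^{-M/\eps_k}\big)
\le e^{-M/\eps_k}\,.$$
Together these give (ii).
\fin

\section{Proofs of auxiliary lemmas}\label{sec-proofs}

\noindent{\it Proof of Lemma \ref{lem-est}.}
A {\it statistic of level $k$} consists of a constant $\lambda>0$, a vector $z$
generating $\cA_k$, a matrix $R$ with entries in $\cA_k$, deterministic times
$\ell=\lambda\eps_k^2(1+O(\eps_k))$, and functionals $S=O(1)$ of $(Y_s)_{s\le\ell}$,
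such that for all $x$
\begin{equation}\label{stat}
\begin{gathered}
E_xS=z(x)+O(\eps_k)\,,\qquad\Cov_x(S)=\lambda^{-1}R(x)+O(\eps_k)\,,\\
\Cov_x(S,\ell^{-1/2}B_\ell)=O(\eps_k)\,.
\end{gathered}
\end{equation}
Note that $R(x)$ is necessarily nonnegative definite. At level $0$ we take
$\lambda=1$, $z=h$, $R=\Id$, $\ell=\eps^2$ and
$S=Y_\ell/\ell=h(x)+\ell^{-1/2}V_\ell+O(\eps)$.

{\it Step 1: linear functionals.} Fix a statistic of level $k$ and $L>0$. Let
$n=\lceil L\eps_k/\ell\rceil$ and $\ell'=n\ell$. Then
$\ell'=L\eps_k(1+O(\eps_k))$ and $n\ell'=L^2/\lambda+O(\eps_k)$. For $0\le i<n$, let
$S_i$ be $S$ evaluated on the increments of $Y$ over $[i\ell,(i+1)\ell]$. For
$\Phi\in C^2[0,1]$ with $\Phi(0)=0$, set
$$U(\Phi)=\sum_{i<n}\Big[\Phi\big(\tfrac{i+1}n\big)-\Phi\big(\tfrac in\big)\Big]S_i\,,
\qquad\gamma(\Phi)=\frac{U(\Phi)-\Phi(1)z(X_{\ell'})}{\sqrt{\ell'}}\,.$$
Put $\tilde S_i=S_i-E_x[S_i|\cF_{i\ell}]$ and
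$\tilde B_i=\ell^{-1/2}(B_{(i+1)\ell}-B_{i\ell})$. By \eqref{stat} and It\^o's
formula,
$$S_i=z(X_{i\ell})+\tilde S_i+O(\eps_k)\,,\qquad
z(X_{(i+1)\ell})-z(X_{i\ell})=\sqrt\ell\,(\nabla z\,\sigma)(X_{i\ell})\tilde B_i+O(\ell)\,.$$
Sum by parts, and use $X_{i\ell}-x=O(\eps_k^{1/2})$ together with Burkholder's
inequality. This gives
$$\gamma(\Phi)=\frac1{\sqrt n}\sum_{i<n}\Big[\frac{\sqrt\lambda}L\,
\Phi'\big(\tfrac in\big)\tilde S_i
-\Phi\big(\tfrac in\big)(\nabla z\,\sigma)(x)\tilde B_i\Big]+O(\eps_k^{1/2})\,.$$
The pairs $(\tilde S_i,\tilde B_i)$ are martingale differences of size $O(1)$, with
conditional covariance $\diag(R(x)/\lambda,\Id)+O(\eps_k^{1/2})$.

Consider the expectation of a fixed polynomial in finitely many such sums.
Following Lindeberg, replace the pairs, from the last to the first, by independent
centred Gaussian vectors of covariance $\diag(R(x)/\lambda,\Id)$. By Taylor's
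formula, each replacement costs $O(n^{-1}\eps_k^{1/2}+n^{-3/2})$, and $n$ is of order
$1/\eps_k$. Consequently every joint moment of the $\gamma(\Phi)$ and
$B_{\ell'}/\sqrt{\ell'}$ agrees, up to $O(\eps_{k+1})$, with that of a centred
Gaussian family in which $\gamma(\Phi)$ and $\gamma(\tilde\Phi)$ have covariance
\begin{equation}\label{gauss}
L^{-2}R(x)\int_0^1\Phi'\tilde\Phi'+\Gamma(z,z)(x)\int_0^1\Phi\tilde\Phi\,.
\end{equation}

{\it Step 2: the next level.} Fix $N\ge1$. For $1\le q\le N$, let
$\gamma_q=\gamma(\sqrt2\sin(\pi q\,\cdot))$, which is a functional of $Y$. In the
Gaussian family these vectors are independent, with covariances
$$\Sigma_q=\Gamma(z,z)+\omega_q^2R\,,\qquad\omega_q=\pi q/L\,.$$
Let $\bar S=n^{-1}\sum S_i=U(\mathrm{id})$, so that $\bar S=z(x)+O(\eps_{k+1})$. By
Step 1,
$$S'=(\bar S,\gamma_1\gamma_1^*,\dots,\gamma_N\gamma_N^*)$$
is a statistic of level $k+1$, with time $\ell'$, $\lambda'=L$ and
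$z'=(z,\Sigma_1,\dots,\Sigma_N)$. Indeed, $z'$ generates $\cA_{k+1}$ because $R$ has
entries in $\cA_k$. The matrix $R'$ is $L$ times the Gaussian covariance of
$(0,\gamma_1\gamma_1^*,\dots,\gamma_N\gamma_N^*)$, a polynomial in the $\Sigma_q$. The
last condition in \eqref{stat} holds because odd Gaussian moments vanish.

{\it Step 3: efficiency.} Use the chart at $x_0$. Call a statistic of level $k$
{\it $\eta$-efficient} if there is a constant matrix $M$ with $r_k$ rows such that
$$\nabla(Mz)_i(0)=\mathbf e_i\quad(i\le r_k)\,,\qquad
\big|MR(0)M^*-\diag(c_i^k)^2\big|\le\eta\,.$$
We claim that such statistics exist for all $k$ and all $\eta>0$. At level $0$, let
$H=(\partial_ih_l(0))_{l\le m,\,i\in J_0}$. Then $H^*H=I^0$, and $M=(I^0)^{-1}H^*$
works with $\eta=0$.

Suppose that a statistic of level $k$ is $\eta$-efficient. Let
$\Omega_q=\diag(1+\omega_q^2(c^k_i)^2)^{-1}$ and $A^\alpha=(A^\alpha_{ij})_{i,j\le r_k}$.
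For $\alpha\in J_{k+1}$, consider the linear combination of the entries of $S'$
$$\frac1{2L}\sum_{q\le N}\tr\big(\Omega_qA^\alpha\Omega_q\,M\gamma_q\gamma_q^*M^*\big)\,.$$
Let $\phi_\alpha\in\cA_{k+1}$ be the same combination of the entries of $z'$. For
$\beta\in J_{k+1}$, \eqref{flat} and \eqref{tensor} give
$\partial_\beta(M\Sigma_qM^*)(0)=A^\beta$. Hence
$$\partial_\beta\phi_\alpha(0)=\tilde I_{\alpha\beta}
:=\frac1{2L}\sum_{q\le N}\tr(\Omega_qA^\alpha\Omega_qA^\beta)\,.$$
Put $\tilde\Sigma_q=M\Sigma_q(0)M^*$. The value of the bilinear form $R'(0)$ on the
combinations $\alpha$ and $\beta$ is
$$\frac1{2L}\sum_{q\le N}\tr\big(\Omega_qA^\alpha\Omega_q\tilde\Sigma_q\,
\Omega_qA^\beta\Omega_q\tilde\Sigma_q\big)\,.$$
For fixed $L,N$ this tends to $\tilde I_{\alpha\beta}$ as $\eta\to0$, because
$\tilde\Sigma_q\to\Omega_q^{-1}$. Next, for $c,c'\ge0$ with $c+c'>0$,
$$\frac1{2\pi}\int_0^\infty\frac{d\omega}{(1+\omega^2c^2)(1+\omega^2c'^2)}
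=\frac1{4(c+c')}\,,$$
while $A^\alpha_{ij}=0$ if $c^k_i=c^k_j=0$. So $\tilde I\to I^{k+1}$ as $N\to\infty$ and
then $L\to\infty$.

Define $M'z'$ to consist of $Mz$, followed by $\tilde I^{-1}\phi$ minus the linear
function of $Mz$ that cancels its derivatives $\partial_i$, $i\le r_k$, at $0$. The
gradients are then as required. Since $R'$ vanishes on the block of $\bar S$, the
matrix $M'R'(0)M'^*$ is as close as we wish to $\diag(0,(I^{k+1})^{-1})$ if $L,N$ are
suitably large and then $\eta$ is small. This proves the claim.

{\it Step 4: the estimator.} Take an $\eta$-efficient statistic of level $k$. With
$\vartheta_i=\partial_ig(0)$, write
$$g=\sum_{i\le r_k}\vartheta_i(Mz)_i+\Pi(z)\,,$$
where $\Pi$ is a polynomial. Then $\Pi\circ z$ has zero gradient at $x_0$. Let
$\tilde c_i=c^k_i+\sqrt\eta$ and $\Phi_i(s)=s^{L/\tilde c_i}$, with $L$ large, and set
$$\hat g=\sum_i\vartheta_i\,(MU(\Phi_i))_i+\Pi(\bar S)\,.$$
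Then
$$\eps_k^{-1/2}\big(\hat g-g(X_{\ell'})\big)
=\sqrt L\sum_i\vartheta_i(M\gamma(\Phi_i))_i
+\sqrt L\,\nabla\Pi(z(x))\cdot\gamma(\mathrm{id})+O(\eps_k^{1/2})\,.$$
By Step 1 this is $O(1)$, and its second moment is $v(x)+O(\eps_k^{1/2})$, where $v$ is
a polynomial in $z$, $R$ and $\Gamma(z,z)$. Thus $v\in\cA_{k+1}$.

We evaluate $v(x_0)$ by \eqref{gauss}. The term containing $\nabla\Pi$ has variance
$L^{-1}\nabla\Pi\cdot R\nabla\Pi$, which vanishes as $L\to\infty$. In the same limit,
$L^{-1}\int\Phi_i'\Phi_j'\to(\tilde c_i+\tilde c_j)^{-1}$ and
$L\int\Phi_i^2\to\tilde c_i/2$. Therefore
$$\lim_{L\to\infty}v(x_0)\le\sum_i\vartheta_i^2
\Big(\frac{(c_i^k)^2}{2\tilde c_i}+\frac{\tilde c_i}2\Big)+C\sqrt\eta
\le C_k(g)(x_0)+C'\sqrt\eta\,,$$
where $C,C'$ depend only on $\vartheta$. Since $\eta$ is arbitrary, the lemma follows,
with $\ell'$ as its time.
\fin

\noindent{\it Proof of Lemma \ref{lem-var}.}
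Moving a coordinate of level $k+1$ changes the diffusion coefficients of level $k$. We
compensate for this change with the invisible processes of level $k$, inserted through
Lemma \ref{lem-glue}. The right amounts to insert are given by stationary processes,
which we construct first. Only nonempty levels are considered. Throughout,
$K_k=\diag(\kappa_i)_{i\in J_k}$, $\theta=\frac12\min_i\kappa_i$, and $H$ is as in the
previous proof.

{\it Step 1: stationary processes.} For $\alpha\in J_{k+1}$, consider the matrix with
entries $A^\alpha_{ij}/(c^k_i+c^k_j)$, $i\in J_k$, $j\le r_k$. Let $Q_\alpha$ be its
symmetric block $j\in J_k$, and $F_\alpha$ its block $j\le r_{k-1}$. By \eqref{rec},
\begin{equation}\label{trace}
\tr\big[K_k^{-1}(Q_\alpha Q_\beta+F_\alpha F_\beta^*)\big]=2I^{k+1}_{\alpha\beta}\,.
\end{equation}
Start from the standard Brownian motion $N^0=K_0^{-1}H^*V$. Given $N^k$, let
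$\Xi^k=(e^k,(\nu^\alpha)_{\alpha\in J_{k+1}})$ be the stationary solution of
\begin{equation}\label{OU}
\begin{split}
de^k&=-\eps_k^{-1}K_ke^k\,dt+\eps_k^{-1/2}\big(dB^{[k]}-dN^k\big)\,,\\
d\nu^\alpha&=\eps_k^{-1}\big(Q_\alpha K_ke^k-K_k\nu^\alpha\big)dt
+\eps_k^{-1/2}\big(Q_\alpha dN^k+F_\alpha dB^{[<k]}\big)\,,
\end{split}
\end{equation}
where $N^k,e^k,\nu^\alpha$ take values in $\R^{J_k}$. Define $N^{k+1}$ by
\begin{equation}\label{N}
2\kappa_\alpha\,dN^{k+1}_\alpha=(\nu^\alpha+Q_\alpha e^k)\cdot dB^{[k]}
+\nu^\alpha\cdot dN^k+e^k\cdot F_\alpha dB^{[<k]}\,.
\end{equation}
Thus $dN^k=G^kdW$, where the matrix $G^k$ is a polynomial in $\Xi^0,\dots,\Xi^{k-1}$.
Also
\begin{equation}\label{conv}
\Xi^k_t=\eps_k^{-1/2}\int_{-\infty}^te^{-{\cal K}(t-s)/\eps_k}\,\hat G^k_s\,dW_s\,,
\end{equation}
where $\hat G^k$ is affine in $G^k$ and ${\cal K}$ is a constant matrix with
$|e^{-{\cal K}t}|\le Ce^{-\theta t}$. By induction on $k$ and Burkholder's inequality,
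\begin{equation}\label{mall}
\Xi^k_t=O(1)\,,\qquad
D_s\Xi^k_t=O\big(\eps_k^{-1/2}e^{-\theta(t-s)/\eps_k}\big)\quad(s\le t)\,.
\end{equation}
For the second bound, differentiate \eqref{conv} and use that, for $j<k$,
\begin{equation}\label{kernel}
\eps_j^{-1}\int_s^te^{-2\theta(t-s')/\eps_k}e^{-2\theta(s'-s)/\eps_j}ds'
\le Ce^{-2\theta(t-s)/\eps_k}\,.
\end{equation}

We claim that the expected bracket of $(B,N^k)$ per unit time tends to the identity
matrix. This is clear for $k=0$. Assume it for $k$. By \eqref{conv}, $\Xi^k$ is centred
and its covariance depends only on that expected bracket. The covariance therefore
converges to the one obtained when $(B,N^k)$ is a standard Brownian motion. In that
case, It\^o's formula for $ee^*$, $\nu^\alpha e^*$ and $\nu^\alpha\cdot K_k^{-1}\nu^\beta$,
together with \eqref{trace}, gives successively the limits
\begin{equation}\label{cov}
E[e^ke^{k*}]\to K_k^{-1}\,,\qquad E[\nu^\alpha e^{k*}]\to0\,,\qquad
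E[\nu^\alpha\cdot\nu^\beta]\to I^{k+1}_{\alpha\beta}\,.
\end{equation}
By \eqref{CO} and \eqref{mall}, a polynomial in $\Xi^k_t$ and a polynomial in $G^k_t$
have covariance $O((\eps_{k-1}/\eps_k)^{1/2})$ when $k\ge1$, and $G^0$ is constant. So
the expectations of the brackets of \eqref{N} factorize in the limit. The expected
bracket of $N^{k+1}$ with $B$ tends to $0$, since it is linear in $\Xi^k$. That of
$2\kappa_\alpha N^{k+1}_\alpha$ with $2\kappa_\beta N^{k+1}_\beta$ tends to
$$2I^{k+1}_{\alpha\beta}+\tr\big[K_k^{-1}(Q_\alpha Q_\beta+F_\alpha F_\beta^*)\big]
=4I^{k+1}_{\alpha\beta}=4\kappa_\alpha^2\delta_{\alpha\beta}\,.$$
The claim, and with it \eqref{cov}, thus holds at every level.

{\it Step 2: two identities.} Fix $k$ and $\alpha\in J_{k+1}$, and write $K=K_k$. Let
$s_\alpha=(\partial_\alpha\sigma_{ij}(0))_{i,j\in J_k}$. Since
$\partial_\alpha a=\partial_\alpha\sigma+\partial_\alpha\sigma^*$ at $0$ and $\sigma$ is
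lower triangular,
$$K(s_\alpha+s_\alpha^*)K=KQ_\alpha+Q_\alpha K\,,\qquad
K\big(\partial_\alpha\sigma(0)dB\big)^{[k]}=Ks_\alpha dB^{[k]}+F_\alpha dB^{[<k]}\,.$$
Let $M_\alpha$ be the unique solution of
\begin{equation}\label{sylv}
KM_\alpha+M_\alpha K=Ks_\alpha K-\tfrac12Q_\alpha K\,.
\end{equation}
Adding \eqref{sylv} to its transpose shows that $M_\alpha+M_\alpha^*=\frac12Q_\alpha$.
Define vectors $\Theta^\alpha,\Psi^\alpha$, linear in $\Xi^k$, and a matrix $\Upsilon^\alpha$,
affine in $G^k$, by
\begin{gather*}
K\Theta^\alpha=M_\alpha e^k+\tfrac12\nu^\alpha\,,\qquad
\Psi^\alpha=K^{-1}M_\alpha^*Ke^k-\tfrac12\nu^\alpha\,,\\
K\Upsilon^\alpha dW=(M_\alpha-Ks_\alpha)dB^{[k]}+M_\alpha^*dN^k-\tfrac12F_\alpha dB^{[<k]}\,.
\end{gather*}
Then
\begin{gather}
\eps_k\,d\Theta^\alpha=\Psi^\alpha dt+\eps_k^{1/2}
\Big[\big(\partial_\alpha\sigma(0)dB\big)^{[k]}+\Upsilon^\alpha dW\Big]\,,\label{id1}\\
\Psi^\alpha\cdot dB^{[k]}-K\Theta^\alpha\cdot dN^k+Ke^k\cdot\Upsilon^\alpha dW
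=-\kappa_\alpha\,dN^{k+1}_\alpha\,.\label{id2}
\end{gather}
Indeed, after multiplication by $K$, both sides of \eqref{id1} equal
$$\big(M_\alpha^*Ke^k-\tfrac12K\nu^\alpha\big)dt+\eps_k^{1/2}
\big(M_\alpha dB^{[k]}+M_\alpha^*dN^k+\tfrac12F_\alpha dB^{[<k]}\big)\,.$$
On the left of \eqref{id2}, the coefficient of $dN^k$ is $-\frac12\nu^\alpha$ and that of
$dB^{[<k]}$ is $-\frac12F_\alpha^*e^k$. The coefficient of $dB^{[k]}$ is
$$K^{-1}\big(M_\alpha^*K+KM_\alpha^*-Ks_\alpha^*K\big)e^k-\tfrac12\nu^\alpha
=-\tfrac12\big(Q_\alpha e^k+\nu^\alpha\big)\,,$$
by the transpose of \eqref{sylv}. These match \eqref{N}.

{\it Step 3: the construction.} Let $L=\log(1/\eps)$. We prove by induction on $k$ that,
for $i\in J_k$ and $2L\eps_k\le t\le\tau$, there is a process $u=u^{i,t}$, invisible at
time $t$ and measurable in $t$, such that
\begin{itemize}
\item[(a)] $u_s=O(\varpi_s)$, where $\varpi_s=e^{-\theta(t-s)/\eps_k}$;
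\item[(b)] $D_uX^j_t=\eps_k(\delta_{ij}+o(1))$ if $k_j\ge k$, and
$D_uX^j_t=O(\eps_{k_j})$ if $k_j<k$;
\item[(c)] $D^*u=\eps_k^{1/2}\big(\kappa_ie^k_i(t)+o(1)\big)$.
\end{itemize}
Taking $t=\tau$ then proves the lemma, in view of \eqref{cov} and of
\begin{equation}\label{sep}
\eps_{j\wedge j'}=o\big(\sqrt{\eps_j\eps_{j'}}\big)\qquad\mbox{for }j\ne j'\,.
\end{equation}

Assume (a)--(c) at all levels below $k$; for $k=0$ nothing is assumed. Fix $i,t$ and put
$t_0=t-L\eps_k$. For small $\eps$, the processes of lower level are available at all
times $s\in[t_0,t]$. Define $\R^d$-valued processes $\zeta,\bar\psi$, whose coordinates
of level greater than $k$ vanish, as follows. At level $k$,
$$\zeta^{[k]}_s=e^{-\kappa_i(t-s)/\eps_k}\mathbf e_i\,,\qquad
\bar\psi^{[k]}=K_k\zeta^{[k]}\,.$$
For $j=k-1,\dots,0$, with sums over $\alpha\in J_{j+1}$,
$$\zeta^{[j]}=\sum_\alpha\zeta_\alpha\Theta^\alpha\,,\qquad
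\bar\psi^{[j]}=\sum_\alpha\zeta_\alpha\Psi^\alpha\,,\qquad
g^j=\sum_\alpha\zeta_\alpha\Upsilon^\alpha\,.$$
All of these are $O(\varpi)$, and $\zeta_{t_0}=o(\varpi_{t_0})$.

We have $\eps_kd\zeta^{[k]}=\bar\psi^{[k]}ds$. For $j<k$, \eqref{id1} and the product rule
give, by downward induction on $j$,
\begin{equation}\label{zeta}
\eps_jd\zeta^{[j]}=\big(\bar\psi^{[j]}+o(\varpi)\big)ds+\eps_j^{1/2}
\Big[\sum_{\alpha\in J_{j+1}}\zeta_\alpha\big(\partial_\alpha\sigma(0)dB\big)^{[j]}
+\big(g^j+o(\varpi)\big)dW\Big]\,.
\end{equation}
Indeed, $\zeta^{[j+1]}$ has drift $O(\varpi/\eps_{j+1})$ and diffusion coefficient
$O(\varpi\eps_{j+1}^{-1/2})$. Each term involving $d\zeta^{[j+1]}$ therefore carries an
extra factor of at most $(\eps_j/\eps_{j+1})^{1/2}$.

The processes to be inserted are
$$v^{s,l}=\sum_{j<k}\eps_j^{-1/2}\sum_{q\in J_j}g^j_{ql}(s)\,u^{q,s}\,.$$
They are invisible at time $s$. By (b) and \eqref{sep}, the matrix $\beta_s$ with columns
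$D_{v^{s,l}}X_s$ satisfies
\begin{equation}\label{beta}
\beta^{[j]}=\eps_j^{1/2}\big(g^j+o(\varpi)\big)\quad(j<k)\,,\qquad
\mbox{and its other rows are }o(\eps_k^{1/2}\varpi)\,.
\end{equation}
The matrix $g^j(s)$ is the deterministic factor $\zeta_i(s)$ times a polynomial in the
$\Xi^{j'}_s$ with $j'\ne j$. Hence, for $q\in J_j$, (a), \eqref{mall} and \eqref{sep} give
$$D_{u^{q,s}}g^j(s)=O\Big(\varpi_s\sum_{j'\ne j}\eps_{j'}^{-1/2}\eps_{j\wedge j'}\Big)
=o(\eps_j^{1/2}\varpi_s)\,.$$
By (c) and the product rule for $D^*$, it follows that
\begin{equation}\label{divv}
\sum_lD^*v^{s,l}\,dW^l_s=\sum_{j<k}K_je^j\cdot g^jdW+o(\varpi)\,dW\,.
\end{equation}

Let $\Lambda$ be the diagonal matrix with entries $\eps_{k_q\wedge k}$, $q\le d$. We apply
Lemma \ref{lem-glue} with the above $v^{s,l}$ and with the feedback control
$$\psi=\bar\psi-\sigma(X)^{-1}y\,,\qquad y=\Lambda^{-1}\xi-\zeta\,.$$
For fixed $\eps$, \eqref{xi} is then a linear equation with bounded coefficients, whose
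forcing terms have all moments. So the lemma applies, and it yields a process
$u=u^{i,t}$. Since the data of the equation are measurable in $t$, so is a version of
$u^{i,t}$.

{\it Step 4: verification of (a)--(c).} We first show that $y=o(\varpi)$. Let
$y^{(j)}=y^{[j]}$ for $j<k$, and let $y^{(k)}$ collect all the other coordinates.
Substitute $\xi=\Lambda(\zeta+y)$ in \eqref{xi}.

Consider the rows of level $j<k$ of the noise term $\nabla\sigma_l(X)\xi$. The coordinates
of $\zeta+y$ of level at most $j$ enter with a factor bounded by $C\eps_j$. By (L3), so
do those of level at least $j+2$. Those of level $j+1$ enter with the factor
$\eps_{j+1}=\eps_j^{1/2}$, and by (L2) their $\zeta$ part reproduces the sum over $\alpha$
in \eqref{zeta}, up to $o(\eps_j^{1/2}\varpi)$. In the remaining rows, the noise term is
bounded by $C\eps_k|\zeta+y|$.

Moreover, $\sigma(X)\bar\psi=\bar\psi+o(\varpi)$, and the terms containing $\beta$ are
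given by \eqref{beta}. Subtracting the equations for $\zeta$, we obtain, for $0\le j\le k$,
\begin{gather*}
\eps_j\,dy^{(j)}=\big(-y^{(j)}+o(\varpi)\big)ds
+\eps_j^{1/2}\big({\cal R}^j+o(\varpi)\big)dW\,,\\
|{\cal R}^j|\le C|y^{(j+1)}|\,{\bf 1}_{\{j<k\}}+C\eps_j^{1/2}|y|\,.
\end{gather*}
Here $C$ is deterministic, and the $o(\varpi)$ terms do not involve $y$. Fix $p\ge2$ and
let $m_j=\sup_{t_0\le s\le t}\|y^{(j)}_s\|_{L^p}/\varpi_s$, which is finite. Recall that
$y_{t_0}=o(\varpi_{t_0})$ and that $\varpi$ is increasing. Variation of constants and
Burkholder's inequality give
$$m_j\le o(1)+Cm_{j+1}{\bf 1}_{\{j<k\}}+C\eps_j^{1/2}\max_{j'}m_{j'}\,.$$
Solving from $j=k$ downwards, we get $\max m_j\le o(1)+C\eps_k^{1/2}\max m_j$. Hence
$y=o(\varpi)$.

Thus $D_uX_t=\Lambda(\zeta_t+o(1))$, which is (b). By (L2) and (L3),
\begin{equation}\label{ctrl}
\psi=\bar\psi+o(\varpi)\,,\qquad\eps^{-1}\nabla h(X)\xi=H\zeta^{[0]}+o(\varpi)\,.
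\end{equation}
So the first term of \eqref{u} is $O(\varpi_s)$. The second is $O(\varpi_s)$ by
Burkholder's inequality, (a) at the lower levels, and \eqref{kernel}. This proves (a).

Finally, insert \eqref{ctrl} and \eqref{divv} in \eqref{div}. Since
$H\zeta^{[0]}\cdot dV=K_0\zeta^{[0]}\cdot dN^0$ and $\int\varpi^2\le C\eps_k$,
$$D^*u=\int_{t_0}^t\Big[\sum_{j\le k}\bar\psi^{[j]}\cdot dB^{[j]}
-K_0\zeta^{[0]}\cdot dN^0+\sum_{j<k}K_je^j\cdot g^jdW\Big]+o(\eps_k^{1/2})\,.$$
By \eqref{id2}, for each $j<k$,
$$\bar\psi^{[j]}\cdot dB^{[j]}-K_j\zeta^{[j]}\cdot dN^j+K_je^j\cdot g^jdW
=-K_{j+1}\zeta^{[j+1]}\cdot dN^{j+1}\,.$$
The integrand therefore telescopes, and by \eqref{OU} the integral equals
$$\int_{t_0}^tK_k\zeta^{[k]}\cdot\big(dB^{[k]}-dN^k\big)
=\eps_k^{1/2}\kappa_i\big(e^k_i(t)-\eps^{\kappa_i}e^k_i(t_0)\big)\,.$$
This is (c), and the induction is complete.
\fin

\noindent{\it Proof of Lemma \ref{lem-test}.}
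We may use the maximum norm. Take any statistic of level $k$, and let $\hat S$ be the
average of $n_0$ consecutive copies of $S$. By \eqref{stat} and Chebyshev's inequality,
we can fix $n_0$ so that $P_x(|\hat S-z(x)|>\rho/2)\le1/4$ for $|x|\le M+1$ and small
$\eps$. Let $T$ be the coordinatewise median of $\lceil1/\eps_k\rceil$ consecutive copies
of $\hat S$, the last of which ends at time $1$. They occupy a time interval of length
$O(\eps_k)$.

Call a copy bad if it starts at a position $x$ with $|x|\le M+1$ and misses $z(x)$ by
more than $\rho/2$. By the Azuma--Hoeffding inequality, fewer than half of the copies are
bad, except with probability at most $e^{-c/\eps_k}$. Next, apply the exponential
martingale inequality to a smooth compactly supported function of $X$ that equals the
identity on the ball of radius $M+1$. For fixed $\delta\in(0,1)$, it shows that the
event that $|X_1|\le M$ and $|X_s-X_1|>\delta$ somewhere on the interval has probability
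at most $e^{-c/\eps_k}$. For small $\delta$, outside these two events, $|X_1|\le M$
implies $|T-z(X_1)|\le\rho$.
\fin

\noindent{\it Proof of Lemma \ref{lem-cost}.}
Use the chart at the given point. Fix $\varrho>0$, independent of $\eps$, so small that
the chart covers $[-2\varrho,2\varrho]^d$ and the derivatives in \eqref{struct} vanish
there. Let $U=(-\varrho,\varrho)^d$. Compose $b,\sigma,h$ with $\chi_\varrho$, which does
not affect paths that stay in $U$. The coefficients are now bounded and Lipschitz. The
function $h$ depends only on the first $r_0$ coordinates, and the first $r_j$ rows of
$\sigma$ only on the first $r_{j+1}$.

Pick $x'\in G$ with $z_{k-1}(x')=z_{k-1}(x)$, and let $\phi_s=(x'-x)s/\tau$. Then
$\phi^{[<k]}=0$. With $\Lambda$ as in the proof of Lemma \ref{lem-var}, define $X'$ by
$X'_0=X_0=x$ and
$$dX'=b(X')ds+\sigma(X')dB+\big(\dot\phi-\Lambda^{-1}y\big)ds\,,\qquad y=X'-X-\phi\,.$$
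Then
$$dy=-\Lambda^{-1}y\,ds+\big(b(X')-b(X)\big)ds+\big(\sigma(X')-\sigma(X)\big)dB\,.$$
Variation of constants and an integration by parts give
$\sup_{s\le\tau}|y_s|=O(\sqrt\tau)$. So, with probability tending to one, $X$ and $X'$
stay in $U$ and $X'_\tau\in G$.

For $j<k$, let $m_j$ be the supremum over $s$ of the $L^2$ norm of the first $r_j$
coordinates of $y_s$. Variation of constants also gives
$$m_{k-1}\le C\eps_{k-1}^{1/2}=C\eps_{k-1}/\eps_k\,,\qquad
m_j\le C\eps_j+C\eps_j^{1/2}m_{j+1}\quad(j\le k-2)\,.$$
Hence $m_j\le C\eps_j/\eps_k$. It follows that $\dot\phi-\Lambda^{-1}y$ and
$(h(X)-h(X'))/\eps$ are bounded by $C/\eps_k$ in $L^2$. The pair $(X',Y)$ thus solves
\eqref{model} driven by an adapted shift of $(B,V)$ whose expected energy is at most
$C\tau/\eps_k^2=C/\eps_k$. By Girsanov's theorem, its law $Q$ has relative entropy
${\cal H}\le C/\eps_k$ with respect to the law of $(X,Y)$.

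Let ${\cal T}$ be the set of observation paths on which the original filter satisfies
$P_x(X_\tau\in G|\cY_\tau)<e^{-M/\eps_k}$. Let ${\cal E}$ be the event that the
observation lies in ${\cal T}$ and that the signal stays in $U$ and ends in $G$. It has
the same probability in the original and in the modified model, and this probability is
at most $e^{-M/\eps_k}$. The entropy inequality gives
$$Q({\cal E})\le\frac{{\cal H}+\log2}{\log(1/P_x({\cal E}))}\le\frac CM+o(1)\,.$$
On the other hand $Q({\cal E})=P_x(Y\in{\cal T})+o(1)$, and the lemma follows.
\fin

\section*{Appendix: proof of Lemma \ref{lem-glue}}
For $t_0\le t'\le t$, let $u^{(t')}$ be defined by \eqref{u} with $t'$ in place of $t$. Let
${\cal J}$ solve $d{\cal J}=\sum_l\nabla\sigma_l(X){\cal J}\,dW^l$, ${\cal J}_0=\Id$. For
$0\le s\le t'$, the Malliavin derivative of $X_{t'}$ with respect to $B$ at time $s$ is
${\cal J}_{t'}{\cal J}_s^{-1}\sigma(X_s)$, and its derivative with respect to $V$ is zero.

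The matrix ${\cal J}_s^{-1}\sigma(X_s)$ is $\cF_s$-measurable, and $v^{s',l}_s=0$ for
$s'<s$. The stochastic Fubini theorem therefore gives
$${\cal J}_{t'}^{-1}D_{u^{(t')}}X_{t'}=\int_{t_0}^{t'}{\cal J}_s^{-1}\sigma(X_s)\psi_s\,ds
+\sum_l\int_{t_0}^{t'}{\cal J}_s^{-1}\beta^l_s\,dW^l_s\,.$$
By It\^o's product rule, $t'\mapsto D_{u^{(t')}}X_{t'}$ solves \eqref{xi}. Hence it
equals $\xi$.

Put $\xi_s=0$ for $s<t_0$. For $s\le t$, the derivative $DX_s$ is $\cF_s$-measurable and
supported in $[0,s]$. So
\begin{align*}
D_uX_s&=\xi_s+\sum_l\int_{s\vee t_0}^tD_{v^{s',l}}X_s\,dW^l_{s'}\,,\\
\eps u^V_s&=-\nabla h(X_s)\xi_s+\sum_l\int_{s\vee t_0}^t\eps\,(v^{s',l}_s)^V\,dW^l_{s'}\,.
\end{align*}
As each $v^{s',l}$ is invisible at time $s'$, we obtain
$\nabla h(X_s)D_uX_s+\eps u^V_s=0$ for almost all $s\le t$.

The first term of \eqref{u} is adapted, and its image under $D^*$ is the sum of the first
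two integrals in \eqref{div}. For the second term, let $v$ be $\cF_s$-measurable,
supported in $[0,s]$ and in the domain of $D^*$. Then $D^*v$ is $\cF_s$-measurable, and
$D_v(W^l_{s'}-W^l_s)=0$ for $s'>s$. Therefore
$$D^*\big(v\,(W^l_{s'}-W^l_s)\big)=(D^*v)\,(W^l_{s'}-W^l_s)\,.$$
This proves \eqref{div} when $s\mapsto v^{s,l}$ is an elementary integrand. In general,
replace $v^{s,l}$ on each interval of a uniform partition by its average over the
preceding interval, and by $0$ on the first interval. As the mesh tends to zero, these
integrands converge in $L^2(ds)$ for the graph norm of $D^*$. The It\^o isometry and the
closedness of $D^*$ then give \eqref{div}. The required moments follow from Burkholder's
inequality.
\fin

\end{document}
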